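\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm-intro}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{orga}{Organization of the paper}
\newtheorem*{conventions}{Conventions}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
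\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ov}{\overline}

\title{On purity for splinters in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a regular scheme, torsors under finite flat group schemes extend across
closed subsets of codimension two. Answering a question of Carvajal-Rojas, Vial
showed that a strongly $F$-regular singularity acquires this property on a
finite cover, and he asked for an analogue in mixed characteristic. We prove
this analogue for BCM-regular singularities. It rests on a structure theorem for
henselian splinters in any characteristic: a reflexive module that becomes free
on some finite cover, however wildly ramified, already becomes free on a
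linearly reductive quasi-torsor cover. We also deduce that purity holds over
such a splinter exactly when its regular locus is simply connected and its class
group is torsion-free.
\end{abstract}

\maketitle

\section{Introduction}

A Noetherian ring $R$ is called a \emph{splinter} if it is a direct summand of
every finite $R$-algebra whose spectrum surjects onto $\Spec R$. Regular rings
are splinters by Andr\'e's theorem~\cite{And18}. So are strongly $F$-regular
rings and their mixed characteristic counterparts, the BCM-regular rings of Ma
and Schwede~\cite{MS21}. Regular schemes satisfy \emph{purity}: a torsor under a
finite flat group scheme over a \emph{big} open subset, i.e.\ one whose
complement has codimension at least two, extends to the whole scheme. This is
the Zariski--Nagata theorem for \'etale group schemes and is due to
Moret-Bailly~\cite[Lem.~2]{MB85} in general. We have two goals. The first is to
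show that BCM-regular singularities satisfy purity after a finite cover. The
second is to describe the obstruction to purity for splinters in general.

Throughout, a \emph{germ} is an excellent henselian normal local domain
$(R,\fm,k)$ with $k$ algebraically closed. A \emph{quasi-torsor cover} of $R$ is
the ring of functions $T$ of a torsor over a big open of $\Spec R$, under a
finite flat $R$-group scheme $G$. We call it \emph{inertial} if $G_k$ fixes a
$k$-point of $\Spec T$.

\subsection*{Maximal covers of BCM-regular singularities}
Building on work of Xu~\cite{Xu14}, Greb, Kebekus and Peternell~\cite{GKP16}
showed that a complex klt variety has a quasi-\'etale cover on which purity
holds. For strongly $F$-regular germs, \'etale group schemes were treated
in~\cite{CST18}. Carvajal-Rojas~\cite{CR22} treated group schemes with solvable
neutral component and asked about the general case, which was settled by
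Vial~\cite[Thm.~C]{Via26b}. At the end of the introduction of \emph{loc.\ cit.},
Vial poses the problem of proving the corresponding theorem in mixed
characteristic, where the perfectoid signature of Cai, Lee, Ma, Schwede and
Tucker~\cite{CLMST} should replace the $F$-signature. We prove:

\begin{thm-intro}[Theorem~\ref{thm:maximal}]
Let $R$ be a germ of mixed characteristic such that $(\widehat R,\Delta)$ is
BCM-regular for some $\Delta\geq0$. There is a chain of germs
\[
R=R_0\subseteq R_1\subseteq\dots\subseteq R_t=R^\star ,
\]
in which each $R_i$ is a splinter and an inertial cover of $R_{i-1}$ under a
linearly reductive group scheme, with the following properties.
\begin{enumerate}[label=\textbf{\textup{(\Alph*)}}]
\item\label{A} Every torsor over a big open of $\Spec R^\star$, under any finite
flat $R^\star$-group scheme, extends to $\Spec R^\star$.
\item\label{B} Every vector bundle on a big open of $\Spec R^\star$ that is
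trivialized by a proper surjective morphism is trivial.
\end{enumerate}
Moreover, the degree of $R^\star$ over $R$ is at most the inverse of the
perfectoid signature of $\widehat R$.
\end{thm-intro}

For these singularities, the \'etale fundamental group of the regular locus and
the torsion of the class group were known to be finite~\cite{CLMST}.
Stabilizers of quasi-torsor covers were known to be linearly
reductive~\cite[Thm.~B]{Via26b}, and towers of quasi-torsor covers of certain
projective schemes of mixed characteristic were known to
stabilize~\cite[Thm.~C]{Via26a}. Theorem~\ref{B} takes the place of
\cite[Thm.~D]{Via26b}, which concerns bundles trivialized by a power of
Frobenius. Note that the group schemes in Theorem~\ref{A} need not descend to a
coefficient ring.

\subsection*{Finitely trivial modules over splinters}
The perfectoid signature is used only to show that the chain stops, and for this
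we rely on~\cite{CLMST}. All other steps work for arbitrary splinters. Call a
reflexive module \emph{finitely trivial} if its reflexive pullback to some finite
normal extension of $R$ is free. Following Nori~\cite{Nor76}, call it
\emph{finite} if its reflexive tensor powers have, altogether, finitely many
indecomposable summands up to isomorphism.

\begin{thm-intro}
Let $R$ be a germ of any characteristic. Assume that $R$ is a splinter.
\begin{enumerate}[label=\textbf{\textup{(\Alph*)}}]\setcounter{enumi}{2}
\item\label{C} \emph{(Theorems~\ref{thm:tannaka} and~\ref{thm:nori})}
A reflexive $R$-module is finitely trivial if and only if it is finite, if and
only if it becomes free on an inertial cover under a linearly reductive group
scheme. Up to isomorphism, these modules correspond bijectively to the
finite-dimensional representations of a profinite linearly reductive $k$-group
scheme $\pi(R)$.
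\item\label{D} \emph{(Theorem~\ref{thm:purity})}
Purity holds over $R$ for all finite flat group schemes if and only if the
regular locus of $\Spec R$ is simply connected and $\Cl(R)$ is torsion-free.
\end{enumerate}
\end{thm-intro}

Neither statement involves a $\mathbb Q$-Gorenstein or $F$-finiteness
hypothesis, and both fail for general normal germs; see Example~\ref{ex:E8}.
Theorem~\ref{C} is a local relative of the theorems of Biswas--dos
Santos~\cite{BdS11} and Antei--Mehta~\cite{AM11} on bundles trivialized by covers
of proper varieties over a field. For a local fundamental group scheme over a
field defined through torsors, see~\cite{EV10}.

The proof takes place over the absolute integral closure $R^+$. A finitely
trivial module becomes free over $R^+$, and so it has a fiber at the closed point
whose dimension equals its rank. Over a splinter, a section is nonzero in this
fiber precisely when it generates a free summand. The fibers therefore form a
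semisimple Tannakian category. A slice argument in the style of
Luna~\cite{Lun73} then turns finite quotients of its group into covers of $R$.

\begin{orga}
Section~\ref{S:prelim} contains preliminaries. We construct $\pi(R)$ in
Section~\ref{S:group} and relate it to torsors in Section~\ref{S:torsors}. The
slice argument occupies Section~\ref{S:slice}. Theorems~\ref{C} and~\ref{D} are
completed in Sections~\ref{S:nori} and~\ref{S:purity}, and
Theorems~\ref{A} and~\ref{B} in Section~\ref{S:maximal}. The last two sections
do not depend on Section~\ref{S:nori}.
\end{orga}

\begin{conventions}
We fix a germ $(R,\fm,k)$ with fraction field $K$ and write $X=\Spec R$.
Reflexive modules are finitely generated. Torsors are right torsors for the fppf
topology. A \emph{representation} of an $R$-group scheme is a representation on
a finite free $R$-module. We freely use that local splinters are normal domains,
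and that finitely generated modules over a henselian Noetherian local ring
satisfy the Krull--Schmidt theorem.
\end{conventions}

\section{Preliminaries on reflexive modules and linearly reductive groups}
\label{S:prelim}

\subsection{Reflexive modules}
A reflexive module $M$ is locally free on some big open $U\subseteq X$, and
$M=H^0(U,M)$. Conversely, the sections of a vector bundle on a big open form a
reflexive module. Tensor products of reflexive modules always mean reflexive
hulls of tensor products. With this convention the reflexive modules form a
rigid symmetric monoidal category. In particular, the pairing
$(f,g)\mapsto\tr(gf)$ identifies $\Hom(N,M)$ with the dual of $\Hom(M,N)$.

Let $R^+$ be the integral closure of $R$ in an algebraic closure $\ov K$. It is
the filtered union of its normal finite $R$-subalgebras $S$, each of which is a
germ with residue field $k$. Hence $R^+$ is a henselian local ring with residue
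field $k$, and $\Aut(\ov K/K)$ acts on $R^+$ inducing the identity on $k$. For a
big open $U$, let $U_S$ and $U^+$ be its preimages in $\Spec S$ and in
$X^+=\Spec R^+$. By going-down $U_S$ is big, so that
\begin{equation}\label{eq:hartogs}
H^0(U^+,\cO)=R^+ .
\end{equation}
Every finite surjective morphism to $U^+$ has a section, since $U^+$ is normal
with algebraically closed function field.

\subsection{Finitely trivial modules}
Let $M$ be reflexive and locally free on the big open $U$. We set
$M_S=H^0(U_S,M\otimes\cO_{U_S})$ and $M^+=\varinjlim_S M_S$. These do not depend
on $U$.

\begin{definition}
The module $M$ \emph{becomes free on} $S$ if $M_S$ is a free $S$-module. It is
\emph{finitely trivial} if it becomes free on some $S$, or equivalently if its
pullback to $U^+$ is trivial. We write $\cC$ for the category of finitely
trivial modules.
\end{definition}

\begin{remark}\label{rmk:proper}
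If $M|_U$ is trivialized by a proper surjective morphism $Y\to U$, then $M$ is
finitely trivial. Indeed, we may take $Y$ normal and integral. The Stein
factorization is then of the form $Y\to U_S\to U$, and $M$ is trivial on $U_S$
by the projection formula.
\end{remark}

The modules that become free on a given $S$ are stable under sums, tensor
products and duals. They are also stable under direct summands, as $S$ is local.
For $M$ in $\cC$ we define the \emph{fiber}
\[
\ov M\coloneqq M^+\otimes_{R^+}k .
\]
This is an $R$-linear tensor functor from $\cC$ to $k$-vector spaces, and
$\dim_k\ov M=\rk M$. We write $\bar m\in\ov M$ for the image of $m\in M$, and
$\bar f$ for the map induced by a homomorphism $f$.

\subsection{Lifting linearly reductive group schemes}
A finite flat group scheme is \emph{linearly reductive} if taking invariants is
exact. Over $k$, these are the semidirect products $D\rtimes\Gamma$, with $D$
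connected diagonalizable and $\Gamma$ constant of order invertible in $k$. A
finite flat $R$-group scheme is linearly reductive if and only if its closed
fiber is. See~\cite[\S2]{AOV08} for both facts.

\begin{lemma}\label{lem:lift}
Let $H$ be a finite linearly reductive $k$-group scheme.
\begin{enumerate}
\item $H$ lifts to a finite flat linearly reductive $R$-group scheme $H_R$.
\item Every representation $V$ of $H$ lifts to a representation $V_R$ of $H_R$.
If $V$ is faithful, then $H_R\to\GL(V_R)$ is a closed immersion.
\item If $E$ and $E'$ are representations of $H_R$, every equivariant map
$E_k\to E'_k$ lifts to an equivariant map $E\to E'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $D\rtimes\Gamma$ is determined by the action of $\Gamma$ on the
characters of $D$, and the same data define $H_R$. Representations of $H_R$ are
modules over the finite free $R$-algebra $\cO(H_R)^\vee$, whose reduction is
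semisimple. Irreducible representations of $H$ are thus cut out by idempotents,
and these lift since $R$ is henselian. The second half of (ii) follows from
Nakayama's lemma. For (iii), take invariants in the surjection
$\Hom(E,E')\to\Hom(E_k,E'_k)$.
\end{proof}

\section{The fundamental group scheme of a local splinter}
\label{S:group}

In Sections~\ref{S:group} to~\ref{S:purity}, the germ $R$ is a splinter unless
we say otherwise. The construction of $\pi(R)$ is based on the following
observation.

\begin{lemma}[Fibers detect free summands]\label{lem:key}
Let $M$ be finitely trivial and let $m\in M$. Then $\bar m\neq0$ if and only if
there is $\varphi\colon M\to R$ with $\varphi(m)=1$.
\end{lemma}
\begin{proof}
If $\varphi(m)=1$, then $\bar\varphi(\bar m)=1$. Conversely, choose $S$ such
that $M_S$ is free, so that $\ov M=M_S\otimes_Sk$. If $\bar m\ne0$, then $m$ is
part of a basis of $M_S$, and some $S$-linear map $M_S\to S$ sends $m$ to $1$.
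Restrict this map to $M$ and compose it with a retraction $S\to R$.
\end{proof}

The trace argument in the next proof is modelled on that of Benson and
Carlson~\cite{BC86} for modular representations.

\begin{lemma}\label{lem:schur}
Let $f\colon M\to N$ be a map between indecomposable finitely trivial modules.
Then $\bar f\neq0$ if and only if $f$ is an isomorphism. If $M=N$, then $\bar f$
is a scalar.
\end{lemma}
\begin{proof}
The finite $R$-algebra $\End(M)$ has no nontrivial idempotents, so it is local.
Let $J$ be its radical. Then $\End(M)/J=k$, because $k$ is algebraically closed.
Some power of $J$ lies in $\fm\End(M)$. Hence for $h\in J$ the endomorphism
$\bar h$ is nilpotent, and $\tr(h)\in\fm$.

Suppose that $\bar f\neq0$. Lemma~\ref{lem:key}, applied to the element $f$ of
the finitely trivial module $\Hom(M,N)$, gives $g\colon N\to M$ with
$\tr(gf)=1$. Thus $gf\notin J$, so $f$ is split injective. As $N$ is
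indecomposable, $f$ is an isomorphism. The converse is clear. In particular
$\bar h=0$ for all $h\in J$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:finitely-many}
Up to isomorphism, only finitely many indecomposable reflexive modules become
free on a given $S$.
\end{lemma}
\begin{proof}
A retraction $S\to R$ induces an $R$-linear retraction of $M\to M_S$. If $M_S$
is free, then $M$ is a summand of $S^{\oplus\rk M}$. By Krull--Schmidt, an
indecomposable such $M$ is a summand of $S$.
\end{proof}

\begin{theorem}\label{thm:tannaka}
There is a profinite $k$-group scheme $\pi(R)$, all of whose finite quotients
are linearly reductive, such that $M\mapsto\ov M$ is a tensor functor
$\cC\to\Rep_k\pi(R)$ with the following properties.
\begin{enumerate}
\item It induces a bijection on isomorphism classes. In particular, $M$ is free
if and only if $\pi(R)$ acts trivially on $\ov M$.
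\item It is full. In particular, the image of $M\to\ov M$ is the space of
invariants $\ov M{}^{\pi(R)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ov\cC$ be the category with the same objects as $\cC$ and with the maps
$\bar f$ as morphisms. It is a $k$-linear rigid symmetric monoidal category. By
Lemma~\ref{lem:schur}, each of its objects is a finite sum of objects with
endomorphism ring $k$, and there are no nonzero morphisms between those coming
from non-isomorphic indecomposable modules. So $\ov\cC$ is semisimple abelian
and has the same isomorphism classes as $\cC$. The functor $M\mapsto\ov M$ is
faithful on $\ov\cC$ by construction, and exact by semisimplicity. Tannaka
duality~\cite[Thm.~2.11]{DM82} identifies $\ov\cC$ with $\Rep_k\pi(R)$ for an
affine group scheme $\pi(R)$. This gives (i) and (ii).

The modules that become free on $S$ correspond to the representations of a
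quotient $\pi_S$ of $\pi(R)$, and $\pi(R)=\varprojlim_S\pi_S$. The regular
representation $\cO(\pi_S)$ is semisimple and contains each irreducible
representation with finite multiplicity. It is therefore finite-dimensional by
Lemma~\ref{lem:finitely-many}.
\end{proof}

\section{Finite torsors over big opens}
\label{S:torsors}

Let $G$ be a finite flat $R$-group scheme, let $Q\to U$ be a $G$-torsor over a
big open, and let $T=H^0(Q,\cO_Q)$. This is a finite reflexive $R$-algebra with
a coaction $T\to T\otimes\cO(G)$, and $Q$ is the restriction of $\Spec T$ to
$U$.

\begin{lemma}\label{lem:extend}
Over any germ, $Q$ extends to a $G$-torsor over $X$ if and only if $T$ is a free
$R$-module.
\end{lemma}
\begin{proof}
An extension is finite flat over $X$, so it must be $\Spec T$. Conversely, if
$T$ is free, then $T\otimes T\to T\otimes\cO(G)$ is a map of free modules that
is bijective on $U$, and hence it is bijective.
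\end{proof}

\subsection{The monodromy of a torsor}
For a representation $E$ of $G$, let $E(Q)$ be the reflexive module of sections
of $Q\times^GE$. Thus $E(Q)\subseteq T\otimes E$ consists of the maps
$f\colon Q\to E$ with $f(xg)=g^{-1}f(x)$.

\begin{proposition}\label{prop:monodromy}
The modules $T$ and $E(Q)$ are finitely trivial. For each $k$-point $y$ of
$\Spec T$ there is a homomorphism $\alpha\colon\pi(R)\to G_k$ such that:
\begin{enumerate}
\item $\ov T\cong\cO(G_k)$ as algebras, with $\pi(R)$ acting by left
translations through $\alpha$;
\item $\ov{E(Q)}\cong E_k$, with $\pi(R)$ acting through $\alpha$;
\item the image of $\alpha$ is the stabilizer of $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a minimal prime of $T$ specializing to $y$. Since $T$ is torsion-free,
the quotient by this prime embeds in $R^+$. We obtain an $R^+$-point $q$ of
$\Spec T$ lifting $y$. It trivializes $Q$ over $U^+$, so $T$ and $E(Q)$ are
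finitely trivial. By~\eqref{eq:hartogs}, it also identifies $\ov T$ with
$\cO(G_k)$ and $\ov{E(Q)}$ with $E_k$.

The unit, the multiplication and the coaction of $T$ are morphisms in $\cC$, and
$\pi(R)$ acts trivially on the fiber of the free module $\cO(G)$. Hence $\pi(R)$
acts on the scheme $G_k=\Spec\ov T$, commuting with right translations. Such an
action is by left translations through a homomorphism $\alpha$. This is (i).

On fibers, the inclusion $E(Q)\subseteq T\otimes E$ becomes the injective map
$v\mapsto(g\mapsto g^{-1}v)$. This map is $\pi(R)$-equivariant, which gives
(ii).

Finally, $T\to\ov T=\cO(G_k)$ is the pullback along the orbit map
$g\mapsto yg$. By Theorem~\ref{thm:tannaka}(ii), its image is
$\cO(H\backslash G_k)$, where $H$ is the image of $\alpha$. The orbit map is
thus the projection $G_k\to H\backslash G_k$ followed by a closed immersion, and
its fiber over $y$ is $H$.
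\end{proof}

In particular, stabilizers are linearly reductive. This is the case of germs
of~\cite[Thm.~B]{Via26b}, which is proved there by means of an equivariant
trace.

\subsection{Inertial covers are splinters}
We need the triviality of the relative dualizing sheaf of a torsor. Krah and
Vial~\cite[Lem.~7.1]{KV} show that if $f\colon Q\to U$ is a torsor under a
finite locally free group scheme over a local ring, then $f^!\cO_U\cong\cO_Q$.
Taking sections over $U$, we obtain an isomorphism of $T$-modules
\begin{equation}\label{eq:dual}
\Hom_R(T,R)\cong T .
\end{equation}
The last paragraph of the following proof is the adjunction argument
of~\cite[Lem.~5.3]{KV}; see also~\cite{CR22} in the strongly $F$-regular case.

\begin{proposition}\label{prop:inertial}
Assume that the cover $T$ is inertial. Then:
\begin{enumerate}
\item $G_k$ is a quotient of $\pi(R)$, and $G$ is linearly reductive;
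\item $T$ is local, say with maximal ideal $\fn$, and every generator $\Phi$ of
the $T$-module $\Hom_R(T,R)$ is surjective and satisfies
$\Phi(\fn)\subseteq\fm$;
\item $T$ is a splinter, and hence a germ.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:monodromy} to a fixed point $y$. Then $\alpha$ is
surjective, which proves (i). The ring homomorphism $T\to\ov T$ now has image
$k$, so its kernel $\fn$ is a maximal ideal. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:n}
\fn=\{t\in T\mid\varphi(t)\in\fm\text{ for all }\varphi\in\Hom_R(T,R)\}.
\end{equation}
Let $e\in T$ be a nonzero idempotent. The map $R\to eT$ is finite and injective,
so it splits. By~\eqref{eq:n}, $e\notin\fn$. Since $T$ is a product of local
rings, it is local. A generator $\Phi$ exists by~\eqref{eq:dual}. It sends $\fn$
into $\fm$ by~\eqref{eq:n}, and it is surjective because a retraction $T\to R$
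is a multiple of it. This proves (ii).

Let $T\to T'$ be finite and surjective on spectra. There is an $R$-linear map
$\rho\colon T'\to R$ with $\rho(1)=1$. Define a $T$-linear map
$\theta\colon T'\to T$ by requiring that $\rho(tb)=\Phi(t\,\theta(b))$ for all
$t\in T$ and $b\in T'$. Then $\Phi(\theta(1))=1$, so $\theta(1)$ is a unit by
(ii). Therefore $\theta(1)^{-1}\theta$ is a retraction of $T\to T'$.
\end{proof}

\section{Reducing the structure group}
\label{S:slice}

So far, $\pi(R)$ is only a group scheme over the residue field. In this section
we realize each of its finite quotients by a cover of $R$.

\begin{theorem}\label{thm:realize}
Let $M$ be a finitely trivial module, and let $H$ be the image of $\pi(R)$ in
$\GL(\ov M)$. There is an inertial cover of $R$ under $H_R$ on which $M$ becomes
free. In particular, every finite quotient of $\pi(R)$ is the closed fiber of
the group of an inertial cover.
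\end{theorem}
\begin{proof}
Set $V=\ov M$. By Lemma~\ref{lem:lift}, we may lift $V$ to a representation
$V_R$ and regard $H_R$ as a closed subgroup of $L\coloneqq\GL(V_R)$. Let $U$ be
a big open on which $M$ is locally free, and let $P\to U$ be the $L$-torsor of
isomorphisms $V_R\otimes\cO_U\to M|_U$. We will reduce the structure group of
$P$ to $H_R$.

\smallskip\noindent\emph{Step 1: a tensor with stabilizer $H$.}
By Chevalley's theorem, $H$ is the scheme-theoretic stabilizer of a subspace in
a representation of $L_k$. Any such representation is a subquotient of a finite
sum $W'$ of spaces $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$. Taking a
preimage, we see that $H$ is the stabilizer of a subspace of $W'$. As $H$ is
linearly reductive, this subspace is the image of an $H$-invariant projector
$\bar w\in W\coloneqq\End(W')$. The stabilizer of $\bar w$ contains $H$ and
preserves the subspace, so it equals $H$.

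Write $W_R$ and $W(M)$ for the same tensor construction applied to $V_R$ and to
$M$. The vector $\bar w$ lifts to an $H_R$-invariant $w_0\in W_R$ by
Lemma~\ref{lem:lift}(iii). It also lifts to an element $w\in W(M)$ by
Theorem~\ref{thm:tannaka}(ii).

\smallskip\noindent\emph{Step 2: a slice.}
The orbit map $L_k/H\to W$ through $\bar w$ is an equivariant monomorphism. It
identifies the tangent space of $L_k/H$ at the base point with an $H$-stable
subspace $\mathfrak t\subseteq W$. Choose an $H$-stable complement $N$ to
$\mathfrak t$, and lift its inclusion to an equivariant map
$\iota\colon N_R\to W_R$. Regarding modules as affine spaces, define
\[
\psi\colon Y\coloneqq L\times^{H_R}N_R\longrightarrow W_R,
\qquad[g,n]\longmapsto g\,(w_0+\iota(n)).
\]
The scheme $L/H_R$ is affine, and it is smooth over $R$ because $L\to L/H_R$ is
faithfully flat and $L$ is smooth. So the vector bundle $Y$ over $L/H_R$ is
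smooth and affine as well. The tangent space of $Y_k$ at $y_0=[1,0]$ is
$\mathfrak t\oplus N$, and $\psi$ maps it isomorphically onto $W$. Hence $y_0$
lies in the open set $Y^\circ\subseteq Y$ where $\psi$ is \'etale. This open set
is $L$-stable, since $\psi$ is $L$-equivariant.

Let $Z\to U$ be the pullback of
\[
P\times^LY^\circ\longrightarrow P\times^LW_R=W(M)|_U
\]
along the section $w$. It is a separated \'etale morphism.

\smallskip\noindent\emph{Step 3: a section of $Z$.}
Choose an isomorphism $e\colon V_R\otimes R^+\to M^+$ lifting the identity of
$V$. The element $w^+=e^{-1}(w)$ of $W_R\otimes R^+$ reduces to
$\bar w=\psi(y_0)$. Since $R^+$ is henselian, there is a unique $y\in Y(R^+)$
that lifts $y_0$ and satisfies $\psi(y)=w^+$. The pair $(e,y)$ defines a
$U$-morphism $z\colon U^+\to Z$.

Let $\sigma\in\Aut(\ov K/K)$, and write $\sigma(e)=e\,c_\sigma$ with
$c_\sigma\in L(R^+)$. Since $\sigma$ fixes $w$, we have
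$c_\sigma\,\sigma(w^+)=w^+$. Since $\sigma$ acts trivially on $k$, the reduction
of $c_\sigma$ fixes $\bar w$. By Step~1 it lies in $H(k)$, and so it fixes
$y_0$. Thus $c_\sigma\,\sigma(y)$ is another lift of $y_0$ with image $w^+$.
Uniqueness gives $c_\sigma\,\sigma(y)=y$, which says that $\sigma(z)=z$.

The generic point of $z$ is therefore a Galois-invariant $\ov K$-point of the
\'etale $K$-scheme $Z_K$, and so it is $K$-rational. Let $Z_0$ be the connected
component of the normal scheme $Z$ through which $z$ factors. Then $Z_0\to U$ is
\'etale, separated and birational, hence an open immersion. It is surjective
because $U^+\to U$ is. So $Z\to U$ has a section.

\smallskip\noindent\emph{Step 4: the cover.}
Composing this section with $Z\to P\times^LY\to P/H_R$ yields an $H_R$-torsor
$Q\to U$ with $V_R(Q)\cong M$. Let $T=H^0(Q,\cO_Q)$, and let
$\alpha\colon\pi(R)\to H$ be the homomorphism attached to some $k$-point of
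$\Spec T$. By Proposition~\ref{prop:monodromy}(ii), the representation $\ov M$
is isomorphic to the pullback along $\alpha$ of a faithful representation of
$H$. The image of $\alpha$ thus has the same order as $H$, so $\alpha$ is
surjective. By Proposition~\ref{prop:monodromy}(iii), $T$ is inertial, and so it
is a germ by Proposition~\ref{prop:inertial}. Finally, $M$ is trivial on the big
open $Q$ of $\Spec T$.

For the last assertion, use Theorem~\ref{thm:tannaka}(i) to choose $M$ whose
fiber is a faithful representation of the given quotient.
\end{proof}

\begin{corollary}
Every torsor over a big open of $X$, under a finite flat $R$-group scheme $G$,
extends after pullback to an inertial cover whose group lifts a linearly
reductive subgroup of $G_k$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:realize} to the ring of functions of the torsor. Conclude
with Proposition~\ref{prop:monodromy}(i) and Lemma~\ref{lem:extend}.
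\end{proof}

\section{Finite modules are finitely trivial}
\label{S:nori}

We now characterize the objects of $\cC$ without reference to covers.

\begin{theorem}[Theorem~\ref{C}]\label{thm:nori}
For a reflexive module $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is finite;
\item $M$ is finitely trivial;
\item $M$ becomes free on an inertial cover under a linearly reductive group
scheme.
\end{enumerate}
\end{theorem}

We first record an estimate of Littlewood--Offord type.

\begin{lemma}\label{lem:weights}
Fix $r\geq1$. There is a sequence $\varepsilon_n\to0$ such that, for every field
$F$ and every nontrivial cocharacter of $\GL_{r,F}$, each weight space of
$(F^r\oplus F)^{\otimes n}$ has dimension at most $\varepsilon_n(r+1)^n$.
\end{lemma}
\begin{proof}
Choose a basis of weight vectors of $F^r\oplus F$. Two of them, say $a$ and $b$,
have distinct weights. Partition the words of length $n$ in this basis according
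to the positions and values of the letters other than $a$ and $b$. A class with
$j$ remaining positions has $2^j$ elements. At most
$\binom{j}{\lfloor j/2\rfloor}\leq2^j(j+1)^{-1/2}$ of them have a given weight.
So we may take for $\varepsilon_n$ the mean of $(j+1)^{-1/2}$, where $j$ is
binomially distributed with parameters $n$ and $2/(r+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nori}]
The equivalence of (ii) and (iii) follows from Theorem~\ref{thm:realize}, and
(ii) implies (i) by Lemma~\ref{lem:finitely-many}.

Assume that $M$ is finite of rank $r\geq1$. Then $M\oplus R$ is finite too. Let
$M_1,\dots,M_s$ be the indecomposable summands of its tensor powers, put
$c=\sum\rk M_i$, and fix $n$ with $\varepsilon_n<1/c$. Some $M_i$ occurs in
$(M\oplus R)^{\otimes n}$ with multiplicity
\[
m\geq(r+1)^n/c>\varepsilon_n(r+1)^n .
\]
Let $Z$ be the affine $R$-scheme of families $(e_{ab})_{1\le a,b\le m}$ of
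endomorphisms of $(R^r\oplus R)^{\otimes n}$ such that
$e_{ab}e_{a'b'}=\delta_{ba'}e_{ab'}$ and the idempotent $e_{11}$ has rank
$\rk M_i$. The group $\GL_r$ acts on $Z$. On a big open $U$ where $M$ is locally
free, the summand $M_i^{\oplus m}$ defines a morphism
$f\colon U\to\mathcal Z\coloneqq[Z/\GL_r]$. The tautological bundle pulls back
to $M|_U$ under $f$.

No nontrivial cocharacter $\lambda$ fixes a geometric point of $Z$. Otherwise,
some weight space would contain a nonzero module over the algebra of $m\times m$
matrices, against Lemma~\ref{lem:weights}. Hence no limit
$\lim_{t\to0}\lambda(t)z$ exists in $Z$. By the Hilbert--Mumford criterion, all
stabilizers are finite.

The morphism $\mathcal Z\to\Spec\cO(Z)^{\GL_r}$ is an adequate moduli space. For
a stack with quasi-finite separated diagonal, the existence of such a space
implies that the inertia is finite and that the space is a coarse moduli
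space~\cite[\S\S8--9]{Alp14}. The morphism is then proper and
quasi-finite~\cite{KM97}. Moreover, a stack of finite type with quasi-finite
diagonal over a Noetherian base admits a finite surjective morphism from a
scheme~\cite[Thm.~2.7]{EHKV01}. Let $Z'\to\mathcal Z$ be one. Then $Z'$ is
finite over $\Spec\cO(Z)^{\GL_r}$, so it is affine.

The morphism $U^+\to\mathcal Z$ lifts to $Z'$, and the lift extends to $X^+$
by~\eqref{eq:hartogs}. So the pullback of $M$ to $U^+$ extends to a vector
bundle on the local scheme $X^+$, and it is trivial.
\end{proof}

\section{Purity for splinters}
\label{S:purity}

Our criterion also applies to morphisms to stacks. As in the Stacks project, an
algebraic stack is \emph{well-nigh affine} if it admits a finite locally free
surjective morphism from an affine scheme. The classifying stack of a finite
flat $R$-group scheme is an example.

\begin{theorem}[Theorem~\ref{D}]\label{thm:purity}
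For a splinter germ $R$, the following are equivalent:
\begin{enumerate}
\item $\pi(R)$ is trivial;
\item every finitely trivial $R$-module is free;
\item every $R$-morphism from a big open of $X$ to a well-nigh affine algebraic
stack over $R$ extends to $X$;
\item every torsor over a big open of $X$ under a finite flat $R$-group scheme
extends to $X$;
\item the regular locus of $X$ is simply connected and $\Cl(R)$ is torsion-free.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:tannaka} gives (i)$\Rightarrow$(ii).

For (ii)$\Rightarrow$(iii), let $f\colon U\to\cM$ be the morphism, and let
$h\colon Z\to\cM$ be finite locally free and surjective with $Z$ affine. The
morphism $U^+\to\cM$ lifts to $Z$, so it extends to $X^+$. It follows that the
algebra $T=H^0(U,f^*h_*\cO_Z)$ is finitely trivial, hence free. Thus
$X'=\Spec T$ is a finite flat cover of $X$ extending $U'=U\times_\cM Z$.
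Functions on the fiber powers of $U'$ over $U$ extend uniquely to the fiber
powers of $X'$ over $X$. Since $Z$ and $Z\times_\cM Z$ are affine, the morphism
of groupoids
\[
(U'\times_UU'\rightrightarrows U')\longrightarrow
(Z\times_\cM Z\rightrightarrows Z)
\]
extends to $X'\times_XX'\rightrightarrows X'$. Passing to quotients extends $f$
to $X$.

For (iii)$\Rightarrow$(iv), take $\cM$ to be a classifying stack.

Assume (iv). A Galois \'etale cover of the regular locus extends to the strictly
henselian scheme $X$, so it is trivial. A divisor class killed by $n$ is the
class of the line bundle associated with a $\mu_n$-torsor on the regular locus.
This torsor extends, so the class is zero. This proves (v).

Finally, suppose that $\pi(R)$ has a nontrivial finite quotient $H$. If $H$ is
disconnected, apply Theorem~\ref{thm:realize} to its group of components. We get
a nontrivial connected \'etale cover of a big open, and hence of the regular
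locus by the Zariski--Nagata theorem. If $H$ is connected, it is diagonalizable
and has a nontrivial character of finite order. By Theorem~\ref{thm:tannaka},
this character gives a nonzero torsion element of $\Cl(R)$. In both cases (v)
fails.
\end{proof}

\begin{example}
Let $k$ have characteristic $p$, and let $R=W(k)[[x,y]]/(xy-p^n)$. This is the
ring of invariants of the regular ring $T=W(k)[[u,v]]/(uv-p)$ under $\mu_n$
acting with weights $(1,-1)$. So $R$ is a splinter and $T$ is an inertial cover.
By Theorem~\ref{thm:purity} applied to $T$, every finitely trivial $R$-module
becomes free on $T$, and is therefore a sum of summands of $T$. Hence
$\pi(R)=\mu_n$. For $n=p$, the regular locus is simply connected but purity
fails.
\end{example}

\begin{example}[The splinter hypothesis is needed]\label{ex:E8}
In characteristic $2$, the derivation $v^4\partial_u+u^2\partial_v$ defines an
action of $\alpha_2$ on $T=k[[u,v]]$ that is free away from the closed point.
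The ring of invariants is $R=k[[x,y,z]]/(z^2+x^3+y^5)$; compare~\cite{LMM}. It
is a rational double point of type $E_8$, so it is factorial. Its punctured
spectrum is simply connected, because $R\subseteq T$ is radicial. However, $T$
is not flat over $R$, as $R$ is singular. So the $\alpha_2$-torsor does not
extend, and $T$ is a finitely trivial module that is not free. It becomes free
on no linearly reductive inertial cover, since $R$ has no nontrivial such cover.
\end{example}

\section{BCM-regular singularities have maximal covers}
\label{S:maximal}

Let $A$ be a complete germ of mixed characteristic, and let $\Delta\geq0$ be a
$\mathbb Q$-divisor such that $K_A+\Delta$ is $\mathbb Q$-Cartier. The pair
$(A,\Delta)$ is \emph{BCM-regular} if the test ideal $\tau_B(A,\Delta)$
of~\cite{MS21} equals $A$ for every perfectoid big Cohen--Macaulay
$A^+$-algebra $B$. In that case $A\to B$ is pure, so $A$ is a splinter.

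The \emph{perfectoid signature} $s(A)$ is defined in~\cite{CLMST} by means of a
system of parameters and a perfectoid big Cohen--Macaulay algebra. Given a chain
of finite extensions, these auxiliary choices are made once for the whole chain,
and the bounds below refer to them. We use the following results, in the way
they are applied to cones in~\cite{Via26a}.

\begin{theorem}[Cai--Lee--Ma--Schwede--Tucker~\cite{CLMST}]\label{thm:clmst}
Let $A$ be a complete germ of mixed characteristic.
\begin{enumerate}
\item We have $0\le s(A)\le1$. If $(A,\Delta)$ is BCM-regular for some $\Delta$,
then $s(A)>0$.
\item \emph{(\cite[Prop.~6.12]{CLMST})} Let $A\subseteq A'$ be a quasi-torsor
cover of degree $n$ with $A'$ a germ. Assume that the $A'$-module
$\Hom_A(A',A)$ is freely generated by a surjective map $\Phi$ with
$\Phi(\fm_{A'})\subseteq\fm_A$. Then $s(A')=n\,s(A)$.
\end{enumerate}
\end{theorem}

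\begin{theorem}[Theorems~\ref{A} and~\ref{B}]\label{thm:maximal}
Let $R$ be a germ of mixed characteristic such that $(\widehat R,\Delta)$ is
BCM-regular for some $\Delta$.
\begin{enumerate}
\item Let $R=R_0\subseteq R_1\subseteq\cdots$ be a chain in which $R_i$ is an
inertial cover of $R_{i-1}$ under a nontrivial finite flat $R_{i-1}$-group
scheme $G_i$. Then each $R_i$ is a splinter germ, each $G_i$ is linearly
reductive, the chain is finite, and
\[
\prod_i|G_i|\leq1/s(\widehat R).
\]
\item If such a chain cannot be prolonged, its last term $R^\star$ satisfies all
the conditions of Theorem~\ref{thm:purity}. In particular,
Theorems~\ref{A} and~\ref{B} hold for $R^\star$.
\item The group scheme $\pi(R)$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\widehat R$ is a splinter, so is $R$, by faithful flatness. By induction
and Proposition~\ref{prop:inertial}, each $R_i$ is a splinter germ and each
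$G_i$ is linearly reductive. By the same proposition and~\eqref{eq:dual}, the
$R_i$-module $\Hom_{R_{i-1}}(R_i,R_{i-1})$ is freely generated by a surjective
map that sends the maximal ideal into the maximal ideal. These properties pass
to the completions, which are germs by excellence. Theorem~\ref{thm:clmst} now
gives
\[
1\geq s(\widehat R_i)=|G_1|\cdots|G_i|\;s(\widehat R)
\]
for all $i$. As $s(\widehat R)>0$, this proves (i). In particular, a chain that
cannot be prolonged exists.

If $\pi(R^\star)$ were nontrivial, it would have a nontrivial finite quotient,
and Theorem~\ref{thm:realize} would prolong the chain. So $\pi(R^\star)$ is
trivial and Theorem~\ref{thm:purity} applies. Its condition (iv) is
Theorem~\ref{A}. Its condition (ii), together with Remark~\ref{rmk:proper}, is
Theorem~\ref{B}.

For (iii), embed $R^\star$ in $R^+$. The reflexive pullback of a finitely
trivial $R$-module to $R^\star$ is finitely trivial, and so it is free. Hence
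$\pi(R)$ equals the finite quotient $\pi_{R^\star}$ from the proof of
Theorem~\ref{thm:tannaka}.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:realize} and~\ref{thm:maximal}(iii), a single inertial
cover, under a lift of $\pi(R)$, suffices to extend all finite torsors that are
defined over big opens of $\Spec R$. Our arguments do not show that this cover
already satisfies purity, which is why Theorem~\ref{A} is stated with a chain.
They also leave open whether $\pi(R)$ is finite for every splinter germ of mixed
characteristic.
\end{remark}

\begin{thebibliography}{EHKV01}

\bibitem[AOV08]{AOV08} D.~Abramovich, M.~Olsson, A.~Vistoli, \emph{Tame stacks
in positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008).

\bibitem[Alp14]{Alp14} J.~Alper, \emph{Adequate moduli spaces and geometrically
reductive group schemes}, Algebr. Geom. \textbf{1} (2014).

\bibitem[And18]{And18} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ.
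Math. IH\'ES \textbf{127} (2018).

\bibitem[AM11]{AM11} M.~Antei, V.~B.~Mehta, \emph{Vector bundles over normal
varieties trivialized by finite morphisms}, Arch. Math. \textbf{97} (2011).

\bibitem[BC86]{BC86} D.~J.~Benson, J.~F.~Carlson, \emph{Nilpotent elements in
the Green ring}, J. Algebra \textbf{104} (1986).

\bibitem[BdS11]{BdS11} I.~Biswas, J.~P.~dos Santos, \emph{Vector bundles
trivialized by proper morphisms and the fundamental group scheme}, J. Inst.
Math. Jussieu \textbf{10} (2011).

\bibitem[CLMST]{CLMST} H.~Cai, S.~Lee, L.~Ma, K.~Schwede, K.~Tucker,
\emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an
application to local fundamental groups}, arXiv:2209.04046. Numbering as cited
in~\cite{Via26a}.

\bibitem[CR22]{CR22} J.~Carvajal-Rojas, \emph{Finite torsors over strongly
$F$-regular singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

\bibitem[CST18]{CST18} J.~Carvajal-Rojas, K.~Schwede, K.~Tucker,
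\emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann.
Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

\bibitem[DM82]{DM82} P.~Deligne, J.~S.~Milne, \emph{Tannakian categories}, in
Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[EHKV01]{EHKV01} D.~Edidin, B.~Hassett, A.~Kresch, A.~Vistoli,
\emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001).

\bibitem[EV10]{EV10} H.~Esnault, E.~Viehweg, \emph{Surface singularities
dominated by smooth varieties}, J. Reine Angew. Math. \textbf{649} (2010).

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus, T.~Peternell, \emph{\'Etale
fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients
of abelian varieties}, Duke Math. J. \textbf{165} (2016).

\bibitem[KM97]{KM97} S.~Keel, S.~Mori, \emph{Quotients by groupoids}, Ann. of
Math. \textbf{145} (1997).

\bibitem[KV]{KV} J.~Krah, C.~Vial, \emph{On proper splinters in positive
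characteristic}, arXiv preprint, 2023.

\bibitem[LMM]{LMM} C.~Liedtke, G.~Martin, Y.~Matsumoto, \emph{Torsors over the
rational double points in characteristic $p$}, arXiv preprint, 2021.

\bibitem[Lun73]{Lun73} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France
\textbf{33} (1973).

\bibitem[MS21]{MS21} L.~Ma, K.~Schwede, \emph{Singularities in mixed
characteristic via perfectoid big Cohen--Macaulay algebras}, Duke Math. J.
\textbf{170} (2021).

\bibitem[MB85]{MB85} L.~Moret-Bailly, \emph{Un th\'eor\`eme de puret\'e pour les
familles de courbes lisses}, C. R. Acad. Sci. Paris \textbf{300} (1985).

\bibitem[Nor76]{Nor76} M.~V.~Nori, \emph{On the representations of the
fundamental group}, Compositio Math. \textbf{33} (1976).

\bibitem[Via26a]{Via26a} C.~Vial, \emph{Fundamental group schemes of globally
$F$-regular varieties}, arXiv:2607.26785.

\bibitem[Via26b]{Via26b} C.~Vial, \emph{Quasi-torsor covers of local splinters
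are tame}, arXiv:2612.13485.

\bibitem[Xu14]{Xu14} C.~Xu, \emph{Finiteness of algebraic fundamental groups},
Compos. Math. \textbf{150} (2014).

\end{thebibliography}
\end{document}
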